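\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sC}{\mathsf C}
\newcommand{\be}{\mathbf e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}

\begin{document}

\title[A short proof of the heat equation for a forced chain]{A short proof of the heat equation for a periodically forced, thermostatted chain}
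\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Komorowski, Lebowitz and Olla. It concerns a pinned harmonic chain with random velocity flips, a Langevin bath at one end and a periodic force at the other. On the diffusive scale the expected energy profile solves the heat equation. The bath fixes the temperature at $u=0$, and the work of the force fixes the flux at $u=1$. The proof rests on one Hilbert--Schmidt estimate for the time integrated second moments, which gives local equilibrium at all sites, the endpoints included. The moment equations are never solved, and no entropy assumption on the initial state is needed.
\end{abstract}

\maketitle

\section{Introduction}

A harmonic chain does not obey Fourier's law, because its normal modes carry energy ballistically \cite{RLL}. If the velocities change sign at random times, energy is still conserved but its transport becomes diffusive. One can then try to derive the heat equation from the microscopic dynamics. Komorowski, Lebowitz and Olla \cite{KLO2} did so for a pinned chain with a heat bath at one end and a periodic force at the other. They obtained a Dirichlet condition at the bath and a Neumann condition at the forced end. The periodic stationary state had been treated in \cite{KLO1}.

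The difficult step in \cite{KLO2} is local equilibrium. The equations for the covariances are solved in Fourier coordinates. The solution is then controlled by decay estimates for the resulting kernels and by a coercivity inequality for one of them, both taken from \cite{KLO1} (see also \cite{BLL}). The bulk and the thermostatted end are handled separately, and the energy is bounded through the relative entropy. The unpinned chain is treated in \cite{KOS24} by the same strategy. For pinned chains without reservoirs there are derivations based on a renewal equation \cite{Luk} and on Fourier analysis of the wave function \cite{KOS26,LW}. The article \cite{KOS26} adapts the Wigner function method of \cite{KOS18} and also proves a law of large numbers.

Here we prove the theorem of \cite{KLO2} without solving the covariance equations. After integration over a macroscopic time interval, the second moments satisfy the stationary equations up to an error of trace norm $O(1/n)$. We take the scalar product of one of these equations with the matrix of momentum moments. This bounds the distance from local equilibrium in terms of the largest kinetic temperature. That temperature is in turn bounded by the same distance, because a commutator with the interaction matrix is a discrete gradient. Together the two bounds give local equilibrium at every site. Beforehand we use linearity to set the bath temperature to zero, which makes the energy bound immediate and removes the entropy assumption.

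Several ingredients come from earlier work. From \cite{KLO2} we keep the time integrated moment equations, and the device of playing a gradient bound on the temperature against a bound on its maximum. Our formula for the current is a form of the fluctuation-dissipation relation of \cite{BKLL,KLO1,KLO2}. The fact that the noise dissipates the sum of the squared covariances is used in \cite{KOS21}, in terms of Wigner functions, and in \cite{KO26}. In \cite{KO26} that sum is assumed to be $O(n)$ initially, whereas here it may be of order $n^2$. What we add is to apply the dissipation \emph{after} integrating in time, and to measure the error in the trace norm, which the energy controls. No result of the cited articles is used in the proof.

\subsection{Structure of the article}
Section~\ref{sec:model} contains the model and the statements. In Section~\ref{sec:energy} we reduce the problem to a bath at zero temperature and bound the energy. The main estimate is Proposition~\ref{prop:le} in Section~\ref{sec:le}, and the heat equation is deduced from it in Section~\ref{sec:proof}. Three short appendices deal with the discrete laplacian, the work of the force, and the limiting boundary value problem.

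\section{Description of the model}\label{sec:model}

Let $n\ge1$. The positions $q$ and the momenta $p$ are column vectors indexed by $x=0,\dots,n$, and $\be_0,\dots,\be_n$ is the standard basis. In the entries of a vector or a matrix, the index $-1$ is read as $0$ and the index $n+1$ as $n$. Thus $(\Delta f)_x=f_{x+1}+f_{x-1}-2f_x$ is the Neumann laplacian. For a pinning strength $\om_0>0$ put
\[
K:=\om_0^2-\Delta,\qquad\text{so that}\qquad K=K^\top,\quad \om_0^2\le K\le\om_0^2+4 .
\]
The local and the total energy are
\[
\cE_x:=\tfrac12\big(p_x^2+(q_x-q_{x-1})^2+\om_0^2q_x^2\big),\qquad
\cH_n:=\sum_{x=0}^n\cE_x=\tfrac12\big(|p|^2+q\cdot Kq\big).
\]
Fix $\ga>0$, $\theta>0$, $T_-\ge0$ and a continuous $1$-periodic real function $\cF$. Let $\cF_n(s):=n^{-1/2}\cF(s/\theta)$. The chain evolves by $\dd q=p\,\dd s$ and
\begin{equation}\label{eq:dyn}
\begin{aligned}
\dd p_0&=-\big((Kq)_0+2\ga p_0\big)\dd s+\sqrt{4\ga T_-}\,\dd w(s),\\
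\dd p_x&=\big(-(Kq)_x+\delta_{x,n}\cF_n(s)\big)\dd s-2p_x(s-)\,\dd N_x(\ga s),\qquad 1\le x\le n .
\end{aligned}
\end{equation}
The Wiener process $w$, the rate one Poisson processes $N_x$ and the initial configuration are independent. The initial law $\mu_n$ has finite second moments. We write $\E$ for the expectation, and $\bar q=\E q$, $\bar p=\E p$.

For a measure $\eta$ on $[0,1]$ we write $\eta(\varphi)=\int\varphi\,\dd\eta$. With $u_x:=x/(n+1)$, the \emph{energy profile} at the macroscopic time $t$ is the positive measure
\[
\xi_n(t,\varphi):=\frac1{n+1}\sum_{x=0}^n\varphi(u_x)\,\E\,\cE_x(n^2t),\qquad \varphi\in C[0,1].
\]
Our only hypothesis on the initial state is that, for some finite positive measure $T_0$ on $[0,1]$,
\begin{equation}\label{eq:init}
\lim_{n\to\infty}\xi_n(0,\varphi)=T_0(\varphi)\qquad\text{for all }\varphi\in C[0,1].
\end{equation}
In particular $\E\cH_n(0)\le cn$.

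We fix an arbitrary $t_*>0$. The letter $c$ and the symbols $O(\cdot)$, $o(1)$ denote bounds that are uniform in $n$, in the site $x$ and in $t\in[0,t_*]$. They may depend on $t_*$, the parameters, the sequence $(\mu_n)$ and the test function.

\subsection{Statements of the main results}

\subsubsection{The work of the force}
Put $\hat\cF(\ell):=\int_0^1e^{-2\pi i\ell s}\cF(s)\dd s$, $\alpha_\ell:=2\pi\ell/\theta$ and $\lambda(z):=\om_0^2+4\sin^2(\pi z/2)$. Define
\begin{equation}\label{eq:J}
J:=-\sum_{\ell\in\mathbb Z}|\hat\cF(\ell)|^2\int_0^1
\frac{4\ga\alpha_\ell^2\cos^2(\pi z/2)}{(\lambda(z)-\alpha_\ell^2)^2+4\ga^2\alpha_\ell^2}\,\dd z .
\end{equation}
We need the asymptotics of the work \cite[Theorem 2.5]{KLO2} in the following form, which is proved in Appendix~\ref{app:means}.

\begin{theorem}\label{thm:work}
If $\E\cH_n(0)\le cn$, then
\[
W_n(t):=\frac1{n+1}\int_0^{n^2t}\cF_n(s)\bar p_n(s)\,\dd s=-Jt+o(1).
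\]
\end{theorem}

\subsubsection{The energy profile}
Let
\begin{equation}\label{eq:D}
D:=\frac{2}{2+\om_0^2+\om_0\sqrt{\om_0^2+4}},\qquad \kappa:=\frac D{4\ga}.
\end{equation}
The macroscopic problem is
\begin{equation}\label{eq:heat}
\partial_tT=\kappa\,\partial_u^2T,\qquad T(t,0)=T_-,\qquad \kappa\,\partial_uT(t,1)=-J,\qquad T|_{t=0}=T_0 .
\end{equation}
We use the notion of solution of \cite[Definition 2.9]{KLO2}.

\begin{definition}\label{def:weak}
Call $\varphi\in C^2[0,1]$ \emph{admissible} if $\varphi(0)=\varphi'(1)=0$. A \emph{weak solution} of \eqref{eq:heat} is a weakly continuous map $T$ from $[0,\infty)$ to the finite signed measures on $[0,1]$ such that, for all admissible $\varphi$ and all $t\ge0$,
\begin{equation}\label{eq:weak}
T(t,\varphi)-T_0(\varphi)=\kappa\int_0^tT(s,\varphi'')\,\dd s+\kappa T_-\varphi'(0)\,t-J\varphi(1)\,t .
\end{equation}
\end{definition}

There is exactly one weak solution, see Appendix~\ref{app:pde}.

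\begin{theorem}\label{thm:main}
Assume \eqref{eq:init}, and let $T$ be the weak solution of \eqref{eq:heat}. Then for every $t>0$ and every $\varphi\in C[0,1]$,
\[
\lim_{n\to\infty}\xi_n(t,\varphi)=T(t,\varphi).
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.10]{KLO2} under weaker hypotheses. There one also assumes that $T_->0$, that $\cF$ has mean zero and summable Fourier coefficients, and that $\mu_n$ has relative entropy $O(n)$ with respect to the Gibbs measure at temperature $T_-$. Theorem~\ref{thm:main} allows, for instance, deterministic initial data.
\end{remark}

\begin{remark}
The measure $T_0$ may charge the origin, even under the entropy assumption: shifting $p_0$ by $\sqrt n$ in the Gibbs measure gives $T_0=T_-\dd u+\frac12\delta_0$. The bath absorbs such an atom at once, and $T(0+)$ is the restriction of $T_0$ to $(0,1]$. This is why the theorem is stated for $t>0$; at $t=0$ the limit is given by \eqref{eq:init}. The example also shows that the functions $\xi_n(\cdot,1)$ need not be equicontinuous at $t=0$. We use monotonicity instead.
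\end{remark}

\section{Moment equations and the energy bound}\label{sec:energy}

Consider the matrices
\[
Q(s):=\E[qq^\top],\qquad C(s):=\E[qp^\top],\qquad P(s):=\E[pp^\top].
\]
Let $P^\circ$ be $P$ with the entries $P_{11},\dots,P_{nn}$ replaced by zero. The entry $P_{00}$ is kept.

The noise damps $p_x$ at rate $2\ga$, and $p_xp_y$, $x\ne y$, at rate $4\ga$. It preserves $p_x^2$ for $x\ge1$ and relaxes $p_0^2$ to $T_-$ at rate $4\ga$. It\^o's formula therefore gives
\begin{equation}\label{eq:mom}
\begin{aligned}
\dot Q&=C+C^\top,\\
\dot C&=P-QK-2\ga C+\cF_n\,\bar q\,\be_n^\top,\\
\dot P&=-KC-C^\top K-4\ga P^\circ+4\ga T_-\be_0\be_0^\top+\cF_n\,(\bar p\,\be_n^\top+\be_n\bar p^\top).
\end{aligned}
\end{equation}
(Since \eqref{eq:dyn} is linear, finite initial second moments suffice to justify this.) Likewise
\begin{equation}\label{eq:cons}
\frac{\dd}{\dd s}\E\,\cE_x=\E\,[j_{x-1,x}-j_{x,x+1}],
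\end{equation}
where $j_{x,x+1}:=-p_x(q_{x+1}-q_x)$ for $0\le x<n$, while $j_{-1,0}:=2\ga(T_--p_0^2)$ and $j_{n,n+1}:=-\cF_np_n$.

It is convenient to have a second energy density, $\tilde\cE_x:=\frac12\big(p_x^2+q_x(Kq)_x\big)$. The difference $2(\cE_x-\tilde\cE_x)=q_x(q_{x+1}-q_x)-q_{x-1}(q_x-q_{x-1})$ is a discrete gradient. Summation by parts produces no boundary terms and gives
\begin{equation}\label{eq:two}
\Big|\sum_{x=0}^n\psi(u_x)(\cE_x-\tilde\cE_x)\Big|\le\frac cn\,\cH_n,\qquad \psi\in C^1[0,1].
\end{equation}

\begin{lemma}\label{lem:red}
It suffices to prove Theorem~\ref{thm:main} for $T_-=0$.
\end{lemma}

\begin{proof}
Write $M=(Q,C,P)$. The Gibbs measure $\nu$ at temperature $T_-$ is the centered Gaussian law with moments $M^{\rm eq}=T_-(K^{-1},0,I)$. These form a stationary solution of \eqref{eq:mom} with $\cF=0$. Under $\nu$ each $\tilde\cE_x$ has mean $T_-$. By \eqref{eq:two} and the density of $C^1$ in $C$, the energy profile of $\nu$ converges to $T_-\dd u$.

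Consider two chains whose bath has temperature zero. The first starts from $\mu_n$ and has the force $\cF_n$. The second starts from $\nu$ and has no force. Let $M^+$ and $M^-$ be their second moments. The means $\bar q,\bar p$ do not depend on the bath temperature, see \eqref{eq:means}. Hence
\[
M(s)=M^{\rm eq}+M^+(s)-M^-(s),
\]
because both sides solve \eqref{eq:mom} with the same initial value.

The energy profile is a linear function of $M$. So the theorem for the two auxiliary chains gives $\xi_n(t)\to T_-\dd u+T^+(t)-T^-(t)$ weakly, where $T^\pm$ are the corresponding weak solutions. This limit satisfies \eqref{eq:weak} by linearity.
\end{proof}

\emph{In the rest of this section, and in Sections~\ref{sec:le} and~\ref{sec:proof}, we take $T_-=0$.}

\begin{lemma}[Energy bound]\label{lem:energy}
The function $h_n(t):=\xi_n(t,1)-W_n(t)$ is nonincreasing. Moreover $\E\cH_n(n^2t)\le cn$ for $t\le t_*$.
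\end{lemma}

\begin{proof}
Summing \eqref{eq:cons} gives $\frac{\dd}{\dd s}\E\cH_n=\cF_n\bar p_n-2\ga\E p_0^2$, which is the first claim. The second follows from it, \eqref{eq:init} and Theorem~\ref{thm:work}.
\end{proof}

\section{Local equilibrium and the fluctuation-dissipation relation}\label{sec:le}

For matrices let $[A,B]=AB-BA$ and $\langle A,B\rangle=\operatorname{tr}(A^\top B)$. Denote the trace, Hilbert--Schmidt and operator norms by $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. Recall that
\[
\|A\|_\infty\le\|A\|_2\le\|A\|_1,\qquad |\langle A,B\rangle|\le\|A\|_1\|B\|_\infty,\qquad \|ab^\top\|_1=|a|\,|b| .
\]
Multiplication by $K$ or $K^{-1}$, on either side, increases these norms by at most a factor independent of $n$. We write
\[
A\simeq B\qquad\text{if}\qquad\|A-B\|_1\le c/n .
\]
This relation is preserved by transposition and by multiplication by $K$.

\subsection{The time integrated equations}
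Fix $t\le t_*$. Let $\sQ:=\int_0^tQ(n^2s)\,\dd s$, and define $\sC$, $\sP$, $\sP^\circ$ in the same way. The matrices $\sQ$ and $\sP$ are symmetric.

\begin{lemma}\label{lem:stat}
We have
\begin{align}
\sP&\simeq\sQ K+2\ga\sC,\label{eq:a}\\
[K,\sQ]&\simeq4\ga\sC,\label{eq:b}\\
[K,\sP]&\simeq2\ga(K\sC+\sC K),\label{eq:c}\\
[K,\sC]&\simeq-4\ga\sP^\circ.\label{eq:d}
\end{align}
\end{lemma}

\begin{proof}
Integrate \eqref{eq:mom} over $[0,n^2t]$ and divide by $n^2$. At both ends of the time interval, $Q$, $C$ and $P$ have trace norm at most $\E(|q|^2+|p|^2)\le cn$, by Lemma~\ref{lem:energy}. So the left sides are $\simeq0$. The terms containing the force are $\simeq0$ by \eqref{eq:force}.

The first equation thus gives $\sC^\top\simeq-\sC$. The second gives \eqref{eq:a} and the third gives \eqref{eq:d}. The transpose of \eqref{eq:a} is $\sP\simeq K\sQ-2\ga\sC$, and comparing it with \eqref{eq:a} gives \eqref{eq:b}. The same two relations give $K\sP\simeq K\sQ K+2\ga K\sC$ and $\sP K\simeq K\sQ K-2\ga\sC K$, whose difference is \eqref{eq:c}.
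\end{proof}

\subsection{Local equilibrium}
The matrix $\Lambda:=\sP-\sP^\circ$ is diagonal. Its entries are $\tau_0=0$, which is the temperature of the bath, and the time integrated kinetic temperatures $\tau_x=\sP_{xx}$, $x\ge1$.

\begin{proposition}\label{prop:le}
We have
\[
\|\sP-\Lambda\|_2+\|\sQ K-\Lambda\|_2\le\frac c{\sqrt n},\qquad
\sum_{x=0}^{n-1}(\tau_{x+1}-\tau_x)^2\le\frac cn,\qquad \max_x\tau_x\le c .
\]
\end{proposition}

\begin{proof}
Put $d:=\|\sP^\circ\|_2+\|\sC\|_2+1/n$. By \eqref{eq:c},
\[
\|[K,\Lambda]\|_2\le\|[K,\sP]\|_2+\|[K,\sP^\circ]\|_2\le cd .
\]
The $(x,x+1)$ entry of $[K,\Lambda]$ is $\tau_x-\tau_{x+1}$. Since $\tau_0=0$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:grad}
\sum_{x=0}^{n-1}(\tau_{x+1}-\tau_x)^2\le cd^2,\qquad \max_x\tau_x\le c\sqrt n\,d .
\end{equation}
Hence $\|\sP\|_\infty\le\max_x\tau_x+\|\sP^\circ\|_2\le c\sqrt n\,d$.

Now take the scalar product of \eqref{eq:d} with $\sP$. We have $\langle\sP,\sP^\circ\rangle=\|\sP^\circ\|_2^2$, and $\langle\sP,[K,\sC]\rangle=\langle[K,\sP],\sC\rangle$ because $K$ is symmetric. Using \eqref{eq:c} we obtain
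\[
4\ga\|\sP^\circ\|_2^2+2\ga\langle K\sC+\sC K,\sC\rangle
\le\frac cn\big(\|\sP\|_\infty+\|\sC\|_\infty\big)\le\frac{cd}{\sqrt n}.
\]
As $K\ge\om_0^2$, we have $\langle K\sC+\sC K,\sC\rangle\ge2\om_0^2\|\sC\|_2^2$. Also $n^{-2}\le d/\sqrt n$. Therefore $d^2\le cd/\sqrt n$, that is, $d\le c/\sqrt n$. The claims follow from \eqref{eq:grad} and \eqref{eq:a}.
\end{proof}

\subsection{The current}
For a matrix $B$ let $V_x(B):=B_{xx}-B_{x-1,x+1}$, $0\le x\le n$. For $0\le x<n$ the definition of $K$ gives
\begin{equation}\label{eq:V}
[K,B]_{x,x+1}=-B_{x-1,x+1}-B_{x+1,x+1}+B_{xx}+B_{x,x+2}=V_x(B)-V_{x+1}(B).
\end{equation}
Since $K^{-1}$ commutes with $K$, the number $D_n:=V_x(K^{-1})$ does not depend on $x$. Appendix~\ref{app:lap} shows that $D_n\to D$. We abbreviate
\[
V_x:=V_x(\sQ),\qquad \mathsf j_x:=\int_0^t\E\,j_{x,x+1}(n^2s)\,\dd s=\sC_{xx}-\sC_{x+1,x}\quad(0\le x<n).
\]

\begin{corollary}\label{cor:fd}
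The fluctuation-dissipation relation
\begin{equation}\label{eq:fd}
\sum_{x=0}^{n-1}\Big|\,\mathsf j_x+\frac1{4\ga}(V_{x+1}-V_x)\Big|\le\frac cn
\end{equation}
holds. Moreover, for all $0\le x\le n$,
\begin{equation}\label{eq:close}
V_x=D_n\tau_x+O(n^{-1/2}),\qquad \int_0^t\E\,\tilde\cE_x(n^2s)\,\dd s=\tau_x+O(n^{-1/2}).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:b}, $\sC=\frac1{4\ga}[K,\sQ]+R$ with $\|R\|_1\le c/n$. The matrix $[K,\sQ]$ is antisymmetric, so \eqref{eq:V} gives
\[
\mathsf j_x=\frac1{4\ga}(V_x-V_{x+1})+R_{xx}-R_{x+1,x}.
\]
Pairing $R$ with a matrix of signs supported on one diagonal shows that $\sum_x|R_{xx}|$ and $\sum_x|R_{x+1,x}|$ are at most $\|R\|_1$. This proves \eqref{eq:fd}.

By Proposition~\ref{prop:le}, every entry of $\sQ-\Lambda K^{-1}$ is $O(n^{-1/2})$, and so is $\tau_x-\tau_{x-1}$. The entries of $K^{-1}$ are bounded by $\om_0^{-2}$, and
\[
V_x(\Lambda K^{-1})=D_n\tau_x+(\tau_x-\tau_{x-1})(K^{-1})_{x-1,x+1}.
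\]
This proves the first part of \eqref{eq:close}. The integral in the second part equals $\frac12(\sP+\sQ K)_{xx}$, to which Proposition~\ref{prop:le} applies directly.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The approximate weak equation}
Let $\varphi$ be smooth and admissible, and write $\varphi_x=\varphi(u_x)$. Multiply \eqref{eq:cons} by $\varphi_x$, integrate in time and sum by parts. The current from the bath drops out because $\varphi_0=0$. Using \eqref{eq:fd} and summing by parts again, we get
\begin{align*}
\xi_n(t,\varphi)-\xi_n(0,\varphi)
&=\frac{n^2}{n+1}\sum_{x=0}^{n-1}(\varphi_{x+1}-\varphi_x)\,\mathsf j_x+\varphi_nW_n(t)\\
&=\frac1{4\ga(n+1)}\sum_{x=0}^nn^2(\Delta\varphi)_x\,V_x+\varphi_nW_n(t)+O(1/n).
\end{align*}
For $0<x<n$ we have $n^2(\Delta\varphi)_x=\varphi''(u_x)+O(1/n)$. At $x=n$ this coefficient is $O(1)$, since $\varphi'(1)=0$. At $x=0$ it is $O(n)$, but $V_0=O(n^{-1/2})$ by \eqref{eq:close}, since $\tau_0=0$. The $\tau_x$ are bounded, so \eqref{eq:close} and \eqref{eq:two} give
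\begin{align*}
\frac1{n+1}\sum_{x=0}^nn^2(\Delta\varphi)_x\,V_x
&=\frac{D_n}{n+1}\sum_{x=0}^n\varphi''(u_x)\,\tau_x+O(n^{-1/2})\\
&=D_n\int_0^t\xi_n(s,\varphi'')\,\dd s+O(n^{-1/2}).
\end{align*}
With $D_n\to D$, Theorem~\ref{thm:work} and \eqref{eq:init} we conclude that, uniformly in $t\le t_*$,
\begin{equation}\label{eq:approx}
\xi_n(t,\varphi)-T_0(\varphi)=\kappa\int_0^t\xi_n(s,\varphi'')\,\dd s-J\varphi(1)\,t+o(1).
\end{equation}

\subsection{Limit identification}
Subtracting \eqref{eq:weak} from \eqref{eq:approx} shows that Lemma~\ref{lem:stab} applies to $\eta_n=\xi_n-T$. Since $t_*$ is arbitrary, for every $t>0$ we obtain
\[
\xi_n(t,\varphi)\to T(t,\varphi)\quad\text{if }\varphi\in C[0,1],\ \varphi(0)=0,
\qquad \int_0^t\xi_n(s,1)\,\dd s\to\int_0^tT(s,1)\,\dd s .
\]
It remains to prove that $\xi_n(t,1)\to T(t,1)$. The function $h_n$ of Lemma~\ref{lem:energy} is nonincreasing, so for $0<\delta<t$
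\[
\frac1\delta\int_t^{t+\delta}h_n(s)\,\dd s\le h_n(t)\le\frac1\delta\int_{t-\delta}^th_n(s)\,\dd s .
\]
As $n\to\infty$, the two averages converge to those of the continuous function $h(s):=T(s,1)+Js$. Letting $\delta\to0$ gives $h_n(t)\to h(t)$, and so $\xi_n(t,1)\to T(t,1)$. This proves the theorem for $T_-=0$, and Lemma~\ref{lem:red} gives the general case.\qed

\appendix

\section{The discrete laplacian}\label{app:lap}

The eigenvectors of $K$ are needed only to evaluate the constants $D$ and $J$. An orthonormal basis of them is
\[
v_j(x)=\Big(\frac{2-\delta_{j,0}}{n+1}\Big)^{1/2}\cos\frac{\pi j(2x+1)}{2(n+1)},\qquad j=0,\dots,n,
\]
with eigenvalues $\lambda(j/(n+1))$. Since $v_j(n)^2=v_j(0)^2$, convergence of Riemann sums gives, for $f$ continuous on $[\om_0^2,\om_0^2+4]$,
\begin{equation}\label{eq:spec}
f(K)_{00}=f(K)_{nn}\longrightarrow2\int_0^1\cos^2(\pi z/2)\,f(\lambda(z))\,\dd z .
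\end{equation}
The $(0,0)$ entry of $K^{-1}K=I$ shows that $D_n=V_0(K^{-1})=1-\om_0^2(K^{-1})_{00}$. Apply \eqref{eq:spec} to $f(\lambda)=1/\lambda$. Using $4\cos^2(\pi z/2)=\om_0^2+4-\lambda(z)$ and $\int_0^1\dd z/\lambda(z)=\om_0^{-1}(\om_0^2+4)^{-1/2}$, we find
\[
D_n\longrightarrow\tfrac12\Big(2+\om_0^2-\om_0\sqrt{\om_0^2+4}\Big)=D .
\]

\section{The means and the proof of Theorem \ref{thm:work}}\label{app:means}

For every $T_-\ge0$ the vector $m=(\bar q,\bar p)$ solves
\begin{equation}\label{eq:means}
\dot m=Am+\cF_n\,(0,\be_n),\qquad A(q,p):=(p,\,-Kq-2\ga p).
\end{equation}
Along the flow of $A$,
\[
\frac{\dd}{\dd s}\Big(|p+\ga q|^2+\ga^2|q|^2+q\cdot Kq\Big)=-2\ga\big(|p|^2+q\cdot Kq\big).
\]
Both quadratic forms are comparable to $|q|^2+|p|^2$, uniformly in $n$. Hence $\|e^{sA}\|_\infty\le ce^{-\beta s}$ for $s\ge0$, with $\beta>0$ independent of $n$. It follows that
\[
m^*(s)=(q^*(s),p^*(s)):=\int_0^\infty\cF_n(s-r)\,e^{rA}(0,\be_n)\,\dd r
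\]
is a $\theta$-periodic solution of \eqref{eq:means} with $|m^*|\le cn^{-1/2}$. Since $|m(0)|^2\le c\,\E\cH_n(0)\le cn$, we also have $|m(s)-m^*(s)|\le c\sqrt n\,e^{-\beta s}$. As $|\cF_n|\le cn^{-1/2}$, these bounds give
\begin{equation}\label{eq:force}
\int_0^{n^2t_*}|\cF_n(s)|\,|m(s)|\,\dd s\le cn
\end{equation}
and
\[
\int_0^{n^2t}\cF_n\bar p_n\,\dd s=nt\,w_n+O(1),\qquad\text{where}\quad w_n:=\frac n\theta\int_0^\theta\cF_n\,p_n^*\,\dd s .
\]
By \eqref{eq:means}, the $\ell$-th Fourier coefficient of $p^*$ is $n^{-1/2}\hat\cF(\ell)\,i\alpha_\ell(K-\alpha_\ell^2+2i\ga\alpha_\ell)^{-1}\be_n$. Taking real parts in Parseval's identity, we get
\[
w_n=\sum_{\ell\in\mathbb Z}|\hat\cF(\ell)|^2f_\ell(K)_{nn},\qquad
f_\ell(\lambda):=\frac{2\ga\alpha_\ell^2}{(\lambda-\alpha_\ell^2)^2+4\ga^2\alpha_\ell^2}\in\Big[0,\frac1{2\ga}\Big].
\]
By \eqref{eq:spec} and dominated convergence, $w_n\to-J$. This proves Theorem~\ref{thm:work}.\qed

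\section{Existence and uniqueness of the weak solution}\label{app:pde}

\begin{lemma}\label{lem:stab}
Let $\eta_n(t)$, $t\in[0,t_*]$, be signed measures on $[0,1]$ that are weakly continuous in $t$ and, for each $t$, have total variation bounded in $n$. Suppose that for every smooth admissible $\varphi$
\begin{equation}\label{eq:hom}
\eta_n(t,\varphi)-\kappa\int_0^t\eta_n(s,\varphi'')\,\dd s\to0\qquad\text{uniformly in }t\le t_* .
\end{equation}
Then for each $t\le t_*$ we have $\eta_n(t,\varphi)\to0$ for all $\varphi\in C[0,1]$ with $\varphi(0)=0$, and $\int_0^t\eta_n(s,1)\,\dd s\to0$.
\end{lemma}

\begin{proof}
The functions $\chi_k(u)=\sin((k+\frac12)\pi u)$, $k\ge0$, are admissible, and $\chi_k''$ is a multiple of $\chi_k$. Gronwall's inequality gives $\eta_n(t,\chi_k)\to0$. The span of the $\chi_k$ is uniformly dense among the continuous functions vanishing at $0$: extend such a function to be odd about $0$ and even about $1$, and apply Fej\'er's theorem. This proves the first claim. For the second, take $\varphi(u)=u^2/2-u$ in \eqref{eq:hom} and use the first.
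\end{proof}

For uniqueness, apply the lemma to the constant sequence $\eta$ given by the difference of two weak solutions. The first conclusion says that $\eta(t)$ is a multiple of $\delta_0$. The second, together with continuity in $t$, says that its mass is zero.

For existence, let $S_t$ be the semigroup of Brownian motion on $[0,1]$ with generator $\kappa\partial_u^2$, killed at $0$ and reflected at $1$. It is a contraction in the supremum norm and has a smooth kernel for $t>0$. For continuous $\varphi$ we have $S_t\varphi\to\varphi\mathbf 1_{(0,1]}$ pointwise as $t\downarrow0$. For admissible $\varphi$, Dynkin's formula gives $S_t\varphi-\varphi=\kappa\int_0^tS_s\varphi''\,\dd s$. Put $b(u):=T_--Ju/\kappa$ and
\[
T(t,\varphi):=T_0(S_t\varphi)+\int_0^1(\varphi-S_t\varphi)\,b\,\dd u\quad(t>0),\qquad T(0):=\mathbf 1_{(0,1]}T_0 .
\]
Then $T$ is weakly continuous on $[0,\infty)$. It satisfies \eqref{eq:weak}, because $\kappa\int_0^1b\,\varphi''\,\dd u=J\varphi(1)-\kappa T_-\varphi'(0)$ for admissible $\varphi$.

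\end{document}
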